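\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title[Strong summability on unbounded Vilenkin groups]
{Almost everywhere strong summability of Fourier series on unbounded Vilenkin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In 1939, Marcinkiewicz proved that the Fourier series of an integrable function is strongly summable almost everywhere. The same is known for Walsh series and on bounded Vilenkin groups. We solve the corresponding problem on unbounded Vilenkin groups, where the answer is different. On every Vilenkin group the maximal operator of the strong means is of weak type $L\log\log L$, with an absolute constant. Consequently, the Fourier series of every $f\in L\log\log L$ is strongly summable almost everywhere, even exponentially. On every unbounded Vilenkin group this class is optimal: if $\varphi(t)=o(t\log\log t)$, some integrable $f\in\varphi(L)$ has strong means of all positive orders unbounded almost everywhere. In particular, Marcinkiewicz's theorem fails on every such group.
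\end{abstract}

\maketitle

\section{Introduction}

For a sequence $(m_s)_{s\ge0}$ of integers $m_s\ge2$, the {\it Vilenkin group} is the compact group $G=\prod_{s\ge0}\Z_{m_s}$, with Haar probability measure $\mu$. It is called {\it bounded} if $\sup_s m_s<\infty$, and {\it unbounded} otherwise. Put $M_0=1$ and $M_{s+1}=m_sM_s$. Each integer $k\ge0$ has an expansion $k=\sum_sk_sM_s$ with $0\le k_s<m_s$, and the characters of $G$ are
\[
\psi_k=\prod_{s\ge0}r_s^{k_s},\qquad r_s(x)=e^{2\pi ix_s/m_s}.
\]
The choice $m_s\equiv2$ gives the Walsh system. The partial sums of $f\in L^1(G)$ are
\[
S_kf=\sum_{j<k}\widehat f(j)\psi_j,\qquad \widehat f(j)=\int_Gf\overline{\psi_j}\,\mathrm d\mu .
\]
For $p>0$, the series is {\it strongly summable of order $p$} at $x$ if
\begin{equation}\label{eq:strong}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n|S_kf(x)-f(x)|^p=0 .
\end{equation}

Strong summability was introduced for trigonometric series by Hardy and Littlewood \cite{HL13}. It says that most partial sums are close to $f(x)$, whereas convergence of the Fej\'er means may be due to cancellation between them. Whether it holds almost everywhere for all integrable functions was decided by Marcinkiewicz for $p=2$ and by Zygmund for all $p$. Rodin later obtained an exponential form.

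\begin{thm}[{\cite{Mar39,Zyg42,Rod90}}]\label{thm:classical}
Let $f\in L^1(\mathbb T)$, and let $s_kf$ be its symmetric trigonometric partial sums. For almost every $x$ and every $A>0$,
\[
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\bigl(e^{A|s_kf(x)-f(x)|}-1\bigr)=0 .
\]
\end{thm}

The Walsh analogue is due to Rodin \cite{Rod91} and Schipp \cite{Sch98}. On bounded Vilenkin groups, \eqref{eq:strong} again holds almost everywhere for all $f\in L^1$; see G\'at and Goginava \cite{GG20}. These works leave the following question open.

\begin{ques}\label{q}
Let $G$ be unbounded. Does \eqref{eq:strong} hold almost everywhere for every $f\in L^1(G)$? If not, how much integrability is needed?
\end{ques}

Pointwise summability on unbounded groups is an old problem of dyadic harmonic analysis; see the survey \cite{Gat04}. The basic difficulty, found by Price \cite{Pri57}, is that the Fej\'er kernels are not bounded in $L^1$. Young proved that the partial sums converge in $L^p$ for $1<p<\infty$ \cite{You76}, and that lacunary partial sums of $L^p$ functions converge almost everywhere \cite{You96}. G\'at proved almost everywhere convergence of the Fej\'er means for $f\in L^p$, $p>1$ \cite{Gat99}, and of the Fej\'er means of index $M_s$ for $f\in L^1$ \cite{Gat03}. For $f\in L^2$, these results and Parseval's identity give \eqref{eq:strong} with $p=2$. We know of no earlier result on \eqref{eq:strong} for unbounded groups in $L^1$ or in the logarithmic Orlicz classes.

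We answer both parts of Question~\ref{q}. Put $\Phi(t)=t\log\log(16+t)$, and let $L\log\log L$ be the class of functions with $\int\Phi(|f|)\,\mathrm d\mu<\infty$. The maximal operator of the strong means of all orders is
\[
S^\sharp f(x)=\sup_{n\ge1}\,\sup_{p\ge1}\,\frac1p\Bigl(\frac1n\sum_{k=1}^n|S_kf(x)|^p\Bigr)^{1/p}.
\]

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, on every Vilenkin group and for all $\alpha>0$,
\begin{equation}\label{eq:main}
\mu\bigl(\{S^\sharp f>\alpha\}\bigr)\le C\int_G\Phi\Bigl(\frac{|f|}{\alpha}\Bigr)\mathrm d\mu .
\end{equation}
Consequently, if $f\in L\log\log L$, then for almost every $x$ and every $A>0$,
\[
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\bigl(e^{A|S_kf(x)-f(x)|}-1\bigr)=0 .
\]
In particular, \eqref{eq:strong} holds almost everywhere for all $p>0$.
\end{thm}

The class cannot be enlarged on any unbounded group, however slowly or rarely the $m_s$ become large.

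\begin{thm}\label{thm:div}
Let $G$ be unbounded, and let $\varphi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\varphi(t)=o(t\log\log t)$ as $t\to\infty$. There is a non-negative $f\in L^1(G)$ with $\int\varphi(f)\,\mathrm d\mu<\infty$ such that, for almost every $x$ and every $T>0$,
\[
\limsup_{n\to\infty}\frac1n\#\{1\le k\le n:|S_kf(x)|>T\}=1 .
\]
In particular, for every $p>0$ the means in \eqref{eq:strong} are unbounded almost everywhere.
\end{thm}

The proof of Theorem~\ref{thm:main} starts from an idea in the work of Tang and Wu \cite{TW26} on mock Fourier series. They split their operator according to the number $R$ of digits involved, observe that a Calder\'on--Zygmund cylinder affects a piece of depth $R$ at only $O(R)$ scales, and add up the resulting weak-type bounds. Their pieces carry weights that decay geometrically in $R$ and absorb this loss. No such decay is available here. We therefore use the count of scales inside a $p$-th moment with $R=2^p$, where it costs only $R^{1/p}=2$. The price of depth $R$ then becomes the $L^p$ norm of the partial sum operators, which is $O(\log R)$. A function of height $h$ matters only up to depth about $\log h$, and this produces the double logarithm.

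The two-moment construction in Lemma~\ref{lem:outside} is Young's \cite{You76}; compare also \cite{NOT10}. Double logarithms arise from related balances between heights and scales in \cite{STW04,DL12}. Theorem~\ref{thm:div} rests on the classical logarithmic growth of the triangular truncation of the Hilbert matrix \cite{KP70}.

\textbf{Notation.} The letter $C$ denotes absolute constants, independent of the sequence $(m_s)$, which may change from line to line. For $u\in\Z_{m_s}$ we write $\|u\|$ for the cyclic distance from $u$ to $0$.

\section{Kernel estimates and interval decompositions}

\subsection{Digits and partial sums}

Let $G_s=\{x:x_0=\dots=x_{s-1}=0\}$. Its cosets are the {\it cylinders of level $s$}. They generate a $\sigma$-algebra $\mathcal F_s$, with conditional expectation $E_s=S_{M_s}$. The Dirichlet kernel is $D_k=\sum_{j<k}\psi_j$, so that $S_kf=D_k*f$.

If $k=lM_s+k'$ with $0\le k'<M_s$, then $\psi_k=\psi_{lM_s}\psi_{k'}$. Hence
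\begin{equation}\label{eq:split}
S_kf=S_{lM_s}f+\psi_{lM_s}\,S_{k'}E_s\bigl(\overline{\psi_{lM_s}}f\bigr),
\qquad
D_{lM_s}=M_s\one_{G_s}\sum_{j<l}\psi_{jM_s}.
\end{equation}
Define $H_s=M_s/(1-r_s)$ on $G_s\setminus G_{s+1}$, and $H_s=0$ elsewhere. Summing a geometric progression gives
\begin{equation}\label{eq:geom}
D_{lM_s}(z)=H_s(z)\bigl(1-r_s(z)^l\bigr)\qquad(0\le l<m_s,\ z\notin G_{s+1}).
\end{equation}

We use Young's theorem \cite{You76}: on every Vilenkin group, for all $k$ and all $\alpha>0$,
\begin{equation}\label{eq:young}
\mu\bigl(\{|S_kf|>\alpha\}\bigr)\le C\alpha^{-1}\|f\|_1 .
\end{equation}
Since $S_k$ is an orthogonal projection on $L^2$, interpolation and duality give
\begin{equation}\label{eq:Lp}
\|S_kf\|_p\le Cp\|f\|_p\qquad(2\le p<\infty).
\end{equation}

\begin{lem}\label{lem:orth}
Let $K$ be a finite set of non-negative integers. For $k\in K$, let $u_k=\psi_{\lfloor k/M_s\rfloor M_s}v_k$, where $v_k$ is $\mathcal F_s$-measurable and $\|v_k\|_2^2\le a$. Then
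\[
\Bigl\|\frac1{\#K}\sum_{k\in K}u_k\Bigr\|_2^2\le\frac{aM_s}{\#K}.
\]
\end{lem}

\begin{proof}
The functions $u_k$ and $u_j$ have disjoint spectra unless $\lfloor k/M_s\rfloor=\lfloor j/M_s\rfloor$. There are at most $M_s\#K$ such pairs.
\end{proof}

\subsection{Intervals and the Calder\'on--Zygmund decomposition}

An {\it interval of level $s$} is a set $I=\{x\in Q:x_s\in J\}$, where $Q$ is a cylinder of level $s$ and $J\subseteq\Z_{m_s}$ is a nonempty cyclic arc. The level is regarded as part of the data. If $L=\#J$, then $\mu(I)=L/M_{s+1}$. Put
\[
I^*=\{x\in Q:\dist(x_s,J)\le L\},\qquad
\delta_I(x)=\one_Q(x)\Bigl(1+\frac{\dist(x_s,J)}{L}\Bigr)^{-2}.
\]
Then $\mu(I^*)\le3\mu(I)$. If $I$ meets $I'$ and $\mu(I')\le\mu(I)$, then $I'\subseteq I^*$, since intersecting intervals of different levels are nested. By the Vitali argument, the maximal operator $M_{\rm HL}$ over all intervals is of weak type $(1,1)$ with constant $3$. Its norm on $L^{p'}$ is therefore at most $Cp$ for $p\ge2$.

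For $h\ge0$, splitting $Q$ according to the size of $\dist(x_s,J)/L$ shows that $\int\delta_Ih\,\mathrm d\mu\le C\int_IM_{\rm HL}h\,\mathrm d\mu$. By duality, every disjoint family $\cJ$ of intervals satisfies
\begin{equation}\label{eq:marc}
\Bigl\|\sum_{I\in\cJ}\delta_I\Bigr\|_p\le Cp\Bigl(\sum_{I\in\cJ}\mu(I)\Bigr)^{1/p}\qquad(2\le p<\infty).
\end{equation}

Now let $\|f\|_1\le1$. Starting from $G$, repeatedly cut the range of the current digit into two nearly equal arcs, and pass to the next digit when only one value remains. Each piece has at least one third of the measure of its parent, and every cylinder occurs as a piece. Let $\cI$ be the family of maximal pieces on which the mean of $|f|$ exceeds $1$. On these pieces the mean is at most $3$. Off their union $|f|\le1$ a.e., by martingale convergence.

Replace $f$ on each $I\in\cI$ by its mean, and call the result $g$. Then
\begin{equation}\label{eq:CZ}
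f=g+\sum_{I\in\cI}b_I,\qquad \|g\|_\infty\le3,\qquad \|g\|_1\le\|f\|_1,\qquad \sum_{I\in\cI}\mu(I)\le\|f\|_1,
\end{equation}
where $b_I$ is supported in $I$, has integral zero, and satisfies $\|b_I\|_1\le6\mu(I)$.

\subsection{The Dirichlet kernel away from an interval}

Let $I$ have level $s$. For $x\notin I^*$ and $y,y'\in I$ we have
\begin{equation}\label{eq:H}
|H_s(x-y)|^2\le\frac{C\delta_I(x)}{\mu(I)^2},\qquad
|H_s(x-y)-H_s(x-y')|\le\frac{C\delta_I(x)}{\mu(I)} .
\end{equation}
Indeed, both left-hand sides vanish if $x\notin Q$. Otherwise $d=\dist(x_s,J)>L$, and \eqref{eq:H} follows from $|1-r_s(x-y)|\ge4d/m_s$ and $|r_s(y)-r_s(y')|\le2\pi L/m_s$.

\begin{lem}\label{lem:outside}
Let $\cJ\subseteq\cI$ and $X=G\setminus\bigcup_{I\in\cJ}I^*$. For every $k$ and $2\le p<\infty$,
\[
\int_X\Bigl|S_k\sum_{I\in\cJ}b_I\Bigr|^p\mathrm d\mu\le(Cp)^p\sum_{I\in\cJ}\mu(I).
\]
\end{lem}

\begin{proof}
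First consider a function $\phi(u)=a+b\zeta^u$, with $|\zeta|=1$, on $L$ consecutive integers. Let $\sigma$ be the mean of $|\phi|$. The quantity $|\phi(u+h)-\phi(u)|$ does not depend on $u$. For $0\le h\le L/2$, averaging over the $L-h$ admissible values of $u$ bounds it by $4\sigma$. Any two points are joined by at most two such steps, so $\max|\phi|\le9\sigma$.

Fix $I\in\cJ$ of level $s$. Write $k=lM_{s+1}+k_sM_s+k'$ with $0\le k'<M_s$, and put $\chi=\psi_{lM_{s+1}}$. Consider the subspace of $L^1(I)$ spanned by $\overline\chi$ and $\overline\chi\,r_s^{-k_s}$. By the preceding paragraph, the functional $\phi\mapsto\int b_I\phi\,\mathrm d\mu$ has norm at most $54$ on it. The Hahn--Banach theorem gives a function $g_I$ supported in $I$, with $|g_I|\le54$, such that $h_I=b_I-g_I$ is orthogonal to both $\chi$ and $\chi r_s^{k_s}$.

Let $x\notin I^*$ and $y\in I$. Then $z=x-y\notin G_{s+1}$, and \eqref{eq:split} and \eqref{eq:geom} give
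\[
D_k(z)=\chi(z)H_s(z)+\chi(z)r_s(z)^{k_s}\bigl(D_{k'}(z)-H_s(z)\bigr).
\]
The value $D_{k'}(x-y)$ does not depend on $y\in I$. Hence the two orthogonality relations and \eqref{eq:H} give $|S_kh_I(x)|\le C\delta_I(x)$. On $X$ we thus have
\[
\Bigl|S_k\sum_{I\in\cJ}b_I\Bigr|\le\Bigl|S_k\sum_{I\in\cJ}g_I\Bigr|+C\sum_{I\in\cJ}\delta_I .
\]
Now apply \eqref{eq:Lp} and \eqref{eq:marc}.
\end{proof}

\begin{rem}
For $p=2$ this proof uses only Parseval's identity in place of \eqref{eq:Lp}. Together with \eqref{eq:CZ}, it therefore recovers \eqref{eq:young} with an absolute constant.
\end{rem}

\section{Domination by leading-digit averages}

For fixed $x$ we regard $Sf(x)=(S_kf(x))_{k\ge1}$ as a function of $k$. For $N\ge0$, give $K_N=\{k:2^N\le k<2^{N+1}\}$ the uniform probability measure, and denote its $L^p$ norm by $\|\cdot\|_{N,p}$.

For an integer $R\ge1$, cut each $K_N$ into consecutive blocks of length $2^{\max(N-R,0)}$. Let $A_R$ replace a function of $k$ by its mean on each block. Thus $A_R$ is the conditional expectation on $K_N$ given the $R$ binary digits of $k$ that follow the leading one. Define
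\begin{align*}
\cM f(x)&=\sup_{N\ge0}\ \sup_{p=2,3,\dots}\ \frac1p\,\|A_{2^p}Sf(x)\|_{N,p},\\
\cQ_Rf(x)&=\sup_{N\ge0}\|Sf(x)-A_RSf(x)\|_{N,2}.
\end{align*}

The second operator is controlled by Parseval's identity. The terms with $N\le R$ vanish. If $N>R$ and $k,k'$ lie in the same block $K$, then $\|S_kf-S_{k'}f\|_2^2\le\sum_{j\in K}|\widehat f(j)|^2$. Averaging over the $2^R$ blocks and summing in $N$ gives
\begin{equation}\label{eq:Q}
\|\cQ_Rf\|_2^2\le2^{-R}\|f\|_2^2 .
\end{equation}

Put $R_i=2^{2^i}$ for $i\ge1$. For $i\ge2$ put
\[
h_i=2^{R_{i-1}/2},\qquad \theta_i=\frac1{2^{i-1}-1},\qquad
f^i=f\one_{\{|f|>h_i\}},\qquad f_i=f-f^i .
\]

\begin{prop}\label{prop:dom}
For every $f\in L^1(G)$, pointwise,
\[
S^\sharp f\le C\cM f+C\Bigl(\sum_{i\ge2}\bigl(2^i\cM f^i\bigr)^2\Bigr)^{1/2}
+C\sum_{i\ge2}\bigl(\cQ_{R_{i-1}}f_i\bigr)^{\theta_i}\bigl(2^{i+1}\cM f_i\bigr)^{1-\theta_i}.
\]
\end{prop}

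\begin{proof}
Covering $\{1,\dots,n\}$ by the sets $K_N$ and rounding $p$ up to a power of two, we get
\[
S^\sharp f\le4\sup_{N\ge0}\,\sup_{j\ge1}\,2^{-j}\|Sf\|_{N,2^j}.
\]
Fix $x$, $N$ and $p=2^j$. With $d_i=A_{R_i}-A_{R_{i-1}}$, we have on $K_N$ the finite decomposition
\[
Sf=A_{R_j}Sf+\sum_{i>j}d_iSf^i+\sum_{i>j}d_iSf_i .
\]
The first term has $L^p$ norm at most $p\cM f$. For the other two, note that every $h\in L^1(G)$ satisfies
\begin{equation}\label{eq:di}
\|d_iSh\|_{N,2^i}\le2\|A_{R_i}Sh\|_{N,2^i}\le2^{i+1}\cM h .
\end{equation}

The functions $d_iSf^i$ form a martingale difference sequence on $K_N$. Burkholder's inequality \cite{Bur88} states that, for $p\ge2$, the $L^p$ norm of a sum of martingale differences is at most $p-1$ times the $L^p$ norm of their square function. With Minkowski's inequality and \eqref{eq:di}, it gives
\[
\Bigl\|\sum_{i>j}d_iSf^i\Bigr\|_{N,p}\le p\Bigl(\sum_{i>j}\|d_iSf^i\|_{N,p}^2\Bigr)^{1/2}
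\le2p\Bigl(\sum_{i\ge2}\bigl(2^i\cM f^i\bigr)^2\Bigr)^{1/2}.
\]

Finally, for $i>j$ we have $p\le2^{i-1}$, so H\"older's inequality gives
\[
\|d_iSf_i\|_{N,p}\le\|d_iSf_i\|_{N,2^{i-1}}\le\|d_iSf_i\|_{N,2}^{\theta_i}\,\|d_iSf_i\|_{N,2^i}^{1-\theta_i}.
\]
Here $\|d_iSf_i\|_{N,2}\le\cQ_{R_{i-1}}f_i$, and \eqref{eq:di} bounds the last factor.
\end{proof}

\section{The leading-digit maximal lemma}

We now show that $\cM$ is of weak type $(1,1)$. The bounded part of a function is handled by a standard Littlewood--Paley argument, which needs no averaging in $k$.

\begin{lem}\label{lem:good}
There is an absolute constant $C_0$ such that, if $\|g\|_\infty\le3$, then
\[
\mu\Bigl(\Bigl\{\sup_{N\ge0}\ \sup_{p=2,3,\dots}\frac1p\|Sg\|_{N,p}>C_0\Bigr\}\Bigr)\le C\|g\|_2^2 .
\]
\end{lem}

\begin{proof}
Fix a smooth even function $\eta$ supported in $(-1,1)$, with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]$. For $1\le a\le m_s/2$, let $U_{s,a}$ be the convolution in the digit $x_s$ with multiplier $\eta(\|j_s\|/a)$. By Poisson summation, its kernel with respect to normalised counting measure on $\Z_{m_s}$ is bounded by $Ca(1+a\|u\|/m_s)^{-2}$. Therefore $|U_{s,a}h|\le CM^{(s)}h$, where $M^{(s)}$ is the Hardy--Littlewood maximal operator in that digit.

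Given $N$, choose $s$ with $M_s\le2^N<M_{s+1}$, and put $a=2^N/M_s$. We define an operator $P_N$ in two cases.

Case A: $8\le a\le m_s/8$. Put $P_N=(U_{s,4a}-U_{s,a/2})E_{s+1}$. Its multiplier vanishes unless $M_s\le j<M_{s+1}$ and $a/4<\|j_s\|<4a$.

Case B: otherwise. Put $P_N=E_{s'}-E_s$, where $s'$ is the least index with $M_{s'}\ge2^{N+1}$. For each $t$ with $s\le t<s'$, the number $2^N$ is within a factor $8$ of $M_t$ or of $M_{t+1}$.

In both cases the multiplier of $P_N$ equals $1$ on $K_N$, and $\|P_Ng\|_\infty\le C$. Each frequency lies in the support of boundedly many of these multipliers, so $\sum_N\|P_Ng\|_2^2\le C\|g\|_2^2$. For $k\in K_N$ we have $(S_k-S_{2^N})g=(S_k-S_{2^N})P_Ng$. Thus \eqref{eq:Lp} gives
\[
\int_G\sum_N\|Sg-S_{2^N}g\|_{N,p}^p\,\mathrm d\mu\le(Cp)^p\sum_N\|P_Ng\|_p^p\le(C_1p)^p\|g\|_2^2
\]
with $C_1$ absolute. Apply Chebyshev's inequality at height $2C_1p$ and sum over $p$. Outside a set of measure at most $\|g\|_2^2$, we obtain $\|Sg-S_{2^N}g\|_{N,p}\le2C_1p$ for all $N$ and $p$.

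It remains to prove the lacunary estimate $\|\sup_N|S_{2^N}g|\|_2\le C\|g\|_2$; compare \cite{You96}. In Case B,
\[
S_{2^N}g=E_sg+S_{2^N}P_Ng .
\]
In Case A, let $g_s$ be the part of $g$ with frequencies $M_s\le j<M_{s+1}$ and $j_s\le m_s/2$. Comparing multipliers shows that
\[
S_{2^N}g=E_sg+U_{s,a}g_s+\rho_N,\qquad
\|\rho_N\|_2^2\le\sum_{2^{N-1}\le j<2^{N+1}}|\widehat g(j)|^2 .
\]
The terms $S_{2^N}P_Ng$ and $\rho_N$ are square summable in $L^2$, with total at most $C\|g\|_2^2$. The terms $U_{s,a}g_s$ are dominated by $C(\sum_s|M^{(s)}g_s|^2)^{1/2}$, whose $L^2$ norm is at most $C\|g\|_2$. Doob's inequality controls $\sup_s|E_sg|$.
\end{proof}

\begin{thm}\label{thm:max}
For every $f\in L^1(G)$ and $\alpha>0$,
\[
\mu\bigl(\{\cM f>\alpha\}\bigr)\le C\alpha^{-1}\|f\|_1 .
\]
\end{thm}

\begin{proof}
By homogeneity, it suffices to show that $\cM f\le C$ outside a set of measure $C\|f\|_1$. We may assume $\|f\|_1\le1$ and use \eqref{eq:CZ}. Since $A_R$ is a contraction and $\|g\|_2^2\le3\|f\|_1$, Lemma~\ref{lem:good} takes care of $g$.

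Put $b=\sum_Ib_I$ and $X=G\setminus\bigcup_{I\in\cI}I^*$, so that $\mu(G\setminus X)\le3\|f\|_1$. Let $\Omega_s$ be the union of the intervals of level $s$ in $\cI$, and put $\Delta=\sum_{I\in\cI}\delta_I$.

Fix an integer $p\ge2$, and put $R=2^p$ and $W=3R$. For each $N$, divide $\cI$ into four classes. An interval $I$ of level $s$ belongs to
\begin{align*}
\cI_N^1&\quad\text{if }2^N\mu(I)\le2^{-W},\\
\cI_N^2&\quad\text{if }M_{s+1}\le2^{N-W},\\
\cI_N^3&\quad\text{if }2^N\mu(I)\ge2^W\text{ and }M_{s+1}\ge2^{N+1},
\end{align*}
and to $\cI_N^0$ otherwise. The classes are disjoint because $1/M_{s+1}\le\mu(I)\le1/M_s$. Write $b=b_N^0+b_N^1+b_N^2+b_N^3$ accordingly.

\smallskip
{\it Step 1: the critical scales.}
If $I\in\cI_N^0$, then
\[
2^{-W}<2^N\mu(I)<2^W\qquad\text{or}\qquad2^{N-W}<M_{s+1}<2^{N+1}.
\]
For a given $I$ this happens for at most $4W=12\cdot2^p$ values of $N$. By Lemma~\ref{lem:outside},
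\[
\int_X\sup_N\|Sb_N^0\|_{N,p}^p\,\mathrm d\mu\le(Cp)^p\sum_N\sum_{I\in\cI_N^0}\mu(I)\le(C_2p)^p\|f\|_1
\]
with $C_2$ absolute. Hence
\begin{equation}\label{eq:window}
\mu\Bigl(\Bigl\{x\in X:\sup_N\|A_RSb_N^0(x)\|_{N,p}>2C_2p\Bigr\}\Bigr)\le2^{-p}\|f\|_1 .
\end{equation}

In the remaining steps, $K$ runs over the blocks of $K_N$ that define $A_R$. There are at most $2^R$ of them, and $\#K\ge2^{N-R}$. We write $V_K=\frac1{\#K}\sum_{k\in K}S_k$, and we let $s(N)$ be the index $s$ with $M_s<2^{N+1}\le M_{s+1}$.

\smallskip
{\it Step 2: short intervals.}
Let $k\in K_N$ and $s=s(N)$. Every $I\in\cI_N^1$ has level $t\ge s$. If $t>s$, then $S_kb_I=S_kE_tb_I=0$.

If $t=s$, then $S_kb_I=S_kE_{s+1}b_I$. Let $e_s\in G$ have digit $1$ in position $s$ and $0$ elsewhere. Since $b_I$ has integral zero, taking partial sums along the arc of $I$ gives
\[
E_{s+1}b_I=\beta_I-\beta_I(\cdot-e_s),\qquad|\beta_I|\le6M_{s+1}\mu(I)\one_I .
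\]
For $j<k$ we have $|1-\psi_j(e_s)|\le2\pi j_s/m_s\le C2^N/M_{s+1}$. By Parseval's identity and the disjointness of the intervals,
\[
\|S_kb_N^1\|_2^2\le C\sum_{I\in\cI_N^1}\bigl(2^N\mu(I)\bigr)^2\mu(I).
\]
Summing a geometric series in $N$ for each $I$, we obtain
\begin{equation}\label{eq:short}
\sum_N\sum_K\|V_Kb_N^1\|_2^2\le C2^{R-2W}\|f\|_1 .
\end{equation}

\smallskip
{\it Step 3: intervals of much earlier levels.}
Let $B_t$ be the sum of the $b_I$ of level $t$, and let $X_t\supseteq X$ be the complement of the union of the corresponding sets $I^*$. Then $X_t\in\mathcal F_{t+1}$.

Apply \eqref{eq:split} at level $t+1$, with $l=\lfloor k/M_{t+1}\rfloor$. The kernel $D_{lM_{t+1}}$ is supported in $G_{t+1}$, so $S_{lM_{t+1}}B_t$ vanishes on $X_t$. Thus $\one_{X_t}S_kB_t=\psi_{lM_{t+1}}v_k$, where $v_k$ is $\mathcal F_{t+1}$-measurable. Lemma~\ref{lem:outside} gives $\|v_k\|_2^2\le C\mu(\Omega_t)$. With $\varepsilon_t=2^{-N}M_{t+1}$, Lemma~\ref{lem:orth} now gives
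\[
\|V_KB_t\|_{L^2(X)}^2\le C2^R\varepsilon_t\,\mu(\Omega_t).
\]
The function $b_N^2$ is the sum of the $B_t$ with $\varepsilon_t\le2^{-W}$, and $\varepsilon_{t+1}\ge2\varepsilon_t$. By the triangle and Cauchy--Schwarz inequalities,
\[
\|V_Kb_N^2\|_{L^2(X)}^2\le C2^{R-W/2}\sum_{t:\,\varepsilon_t\le2^{-W}}\varepsilon_t^{1/2}\mu(\Omega_t).
\]
Summing in $K$ and $N$ yields
\begin{equation}\label{eq:early}
\sum_N\sum_K\|V_Kb_N^2\|_{L^2(X)}^2\le C2^{2R-W}\|f\|_1 .
\end{equation}

\smallskip
{\it Step 4: long intervals of the current level.}
If $\cI_N^3$ is nonempty, all its members have level $s=s(N)$, and $M_s\le2^{N-W}$. For $k\in K_N$, formula \eqref{eq:split} reads
\[
S_kb_N^3=S_{k_sM_s}b_N^3+\psi_{k_sM_s}v_k .
\]
Let $Y_K$ and $Z_K$ be the means over $k\in K$ of the first and the second term.

The function $v_k$ is $\mathcal F_s$-measurable, and
\[
\|v_k\|_2\le\bigl\|E_s|b_N^3|\bigr\|_2\le6\|E_s\one_{\Omega_s}\|_2\le6\mu(\Omega_s)^{1/2}.
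\]
By Lemma~\ref{lem:orth}, $\|Z_K\|_2^2\le C2^{R-N}M_s\mu(\Omega_s)$. For each $s$ we sum over the $N$ with $M_s\le2^{N-W}$, and obtain
\begin{equation}\label{eq:Z}
\sum_N\sum_K\|Z_K\|_2^2\le C2^{2R-W}\|f\|_1 .
\end{equation}

We estimate $Y_K$ pointwise. By \eqref{eq:geom}, its convolution kernel at $z\notin G_{s+1}$ is
\begin{equation}\label{eq:Ykernel}
H_s(z)-\frac{H_s(z)}{\#K}\sum_{k\in K}r_s(z)^{k_s}.
\end{equation}
The block $K$ consists of complete runs of $M_s$ integers with consecutive values of $k_s$, and at most two incomplete runs. For $z\in G_s\setminus G_{s+1}$, it follows that
\[
\Bigl|\sum_{k\in K}r_s(z)^{k_s}\Bigr|\le\frac{2M_s}{|1-r_s(z)|}+2M_s\le6|H_s(z)|.
\]
Let $x\in X$, $y\in I\in\cI_N^3$ and $z=x-y$. Since $\mu(I)\#K\ge2^{W-R}\ge1$, the first estimate in \eqref{eq:H} bounds the second term of \eqref{eq:Ykernel} by $C\delta_I(x)/\mu(I)$. For the first term we use $\int b_I\,\mathrm d\mu=0$ and the second estimate in \eqref{eq:H}. Summing over $I$ gives
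\begin{equation}\label{eq:Y}
|Y_K|\le C\Delta\qquad\text{on }X .
\end{equation}

\smallskip
{\it Step 5: conclusion.}
Put
\[
F_p=\sup_N\sup_K\bigl(|V_Kb_N^1|+|V_Kb_N^2|+|Z_K|\bigr).
\]
By \eqref{eq:short}, \eqref{eq:early} and \eqref{eq:Z}, we have $\mu(\{x\in X:F_p(x)>1\})\le C2^{-2^p}\|f\|_1$. By \eqref{eq:marc}, we have $\mu(\{\Delta>1\})\le C\|f\|_1$, and this set does not depend on $p$. Remove from $X$ these sets and those in \eqref{eq:window}, for all $p\ge2$. Their total measure is at most $C\|f\|_1$. On what remains, \eqref{eq:Y} shows that
\[
\|A_{2^p}Sb\|_{N,p}\le2C_2p+F_p+C\Delta\le Cp
\]
for all $N$ and $p$. That is, $\cM b\le C$ there.
\end{proof}

\section{Proof of the main theorem}

The weak-type bounds of Theorem~\ref{thm:max} have to be added in $\ell^2$. This can be done without loss, by the following case of a well-known principle of Stein, Taibleson and Weiss \cite{STW81}.

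\begin{lem}\label{lem:sum}
Let $u_i\ge0$ satisfy $\mu(\{u_i>t\})\le a_i/t$ for all $t>0$. Then
\[
\mu\Bigl(\Bigl\{\sum_iu_i^2>1\Bigr\}\Bigr)\le3\sum_ia_i .
\]
\end{lem}

\begin{proof}
The set where some $u_i$ exceeds $1$ has measure at most $\sum_ia_i$. On its complement, use Markov's inequality and
\[
\int_{\{u_i\le1\}}u_i^2\,\mathrm d\mu\le\int_0^12t\,\frac{a_i}t\,\mathrm dt=2a_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We estimate the three terms in Proposition~\ref{prop:dom}. By Theorem~\ref{thm:max}, $\cM f\le1$ outside a set of measure $C\|f\|_1$.

The inequality $h_i<t$ implies $2^i<2\log_2(2\log_2t)$. Hence Theorem~\ref{thm:max} and Lemma~\ref{lem:sum} give
\[
\mu\Bigl(\Bigl\{\sum_{i\ge2}\bigl(2^i\cM f^i\bigr)^2>1\Bigr\}\Bigr)\le C\sum_{i\ge2}2^i\|f^i\|_1\le C\int_G\Phi(|f|)\,\mathrm d\mu .
\]

For the last term, \eqref{eq:Q} gives $\|\cQ_{R_{i-1}}f_i\|_2^2\le h_i^{-2}\|f_i\|_2^2\le h_i^{-1}\|f\|_1$. Therefore, outside a set of measure $C\sum_i2^{-i}\|f\|_1$, we have
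\[
\bigl(\cQ_{R_{i-1}}f_i\bigr)^2\le2^i/h_i\quad\text{and}\quad\cM f_i\le2^i\qquad\text{for all }i\ge2 .
\]
Since $\theta_i/2\ge2^{-i}$, the last sum in Proposition~\ref{prop:dom} is then at most
\[
\sum_{i\ge2}2^{3i+1}h_i^{-2^{-i}}=\sum_{i\ge2}2^{3i+1-2^{-i-1}R_{i-1}}<\infty .
\]
As $t\le\Phi(t)$, we have shown that $S^\sharp f\le C$ outside a set of measure $C\int\Phi(|f|)\,\mathrm d\mu$. Applying this to $Cf/\alpha$ and using $\Phi(2t)\le C\Phi(t)$ proves \eqref{eq:main}.

To deduce convergence, put
\[
\Theta_nf(x)=\sup_{p\ge1}\frac1p\Bigl(\frac1n\sum_{k=1}^n|S_kf(x)-f(x)|^p\Bigr)^{1/p}.
\]
If $P$ is a finite linear combination of characters, then $S_kP=P$ for all $k$ beyond some $k_0\ge1$. With $B=\sup_k\|S_kP-P\|_\infty$ and $n>k_0$, we have
\[
\Theta_nP\le B\sup_{p\ge1}\frac{(k_0/n)^{1/p}}p\le\frac B{\log(n/k_0)}\longrightarrow0 .
\]
Thus $\limsup_n\Theta_nf\le S^\sharp(f-P)+|f-P|$, and \eqref{eq:main} gives
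\[
\mu\bigl(\{\limsup_n\Theta_nf>2\alpha\}\bigr)\le C\int_G\Phi\bigl(|f-P|/\alpha\bigr)\,\mathrm d\mu .
\]
For $f\in L\log\log L$, the right-hand side can be made arbitrarily small by taking $P=E_s(f\one_{\{|f|\le h\}})$ with $h$ large and then $s$ large. Hence $\Theta_nf\to0$ almost everywhere. At such a point, expanding the exponential and using $p^p\le e^pp!$, we get
\[
\frac1n\sum_{k=1}^n\bigl(e^{A|S_kf-f|}-1\bigr)\le\sum_{p\ge1}\bigl(eA\,\Theta_nf\bigr)^p\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Proof of the divergence theorem}

The construction uses one large digit at a time. To each value of that digit we attach a bump in the later digits, with rapidly decreasing widths. The length of the strong mean then decides which bumps are seen, and this cuts off one side of the kernel $H_s$.

\begin{lem}\label{lem:block}
Suppose that $m=m_s$ exceeds a suitable absolute constant. There are a function $F_s\ge0$, depending on finitely many of the digits $x_s,x_{s+1},\dots$, and a set $\Gamma_s\subseteq G$ with the following properties.
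\begin{enumerate}
\item[(i)] $\int F_s\,\mathrm d\mu=1$, $\|F_s\|_\infty\le m^{2m}$ and $\mu(\{F_s\ne0\})\le2/m$.
\item[(ii)] $\mu(\Gamma_s)\le C(\log m)^{-1/2}$.
\item[(iii)] For each $x\notin\Gamma_s$ there is an $n$ with $M_{s+1}\le n\le m^{2m}M_{s+1}$ such that
\[
\frac1n\#\Bigl\{1\le k\le n:|S_kF_s(x)|<\frac{\log m}{80}\Bigr\}\le C(\log m)^{-1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $G'=\prod_{t>s}\Z_{m_t}$ and $x'=(x_{s+1},x_{s+2},\dots)$. Objects attached to the Vilenkin group $G'$ carry a prime.

For $0\le u<m$, put $L=m^{2u}$ and choose $t$ with $M'_t\le L<M'_{t+1}$. The set
\[
J_u=\bigl\{y\in G'_t:0\le y_t<\lfloor M'_{t+1}/L\rfloor\bigr\}
\]
has measure between $1/(2L)$ and $1/L$. If $l<L$ and $y\in J_u$, then $\psi'_l(y)=e^{2\pi il_ty_t/m'_t}$, with $l_ty_t/m'_t\le l/L$. Thus $\kappa_u=\one_{J_u}/\mu'(J_u)$ satisfies
\begin{equation}\label{eq:kappa}
|\widehat\kappa_u(l)-1|\le\frac{2\pi l}{m^{2u}}\quad(l<m^{2u}),\qquad\sum_{l\ge0}|\widehat\kappa_u(l)|^2\le2m^{2u}.
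\end{equation}
Define $F_s(x)=\kappa_{x_s}(x')$. Property (i) is immediate.

Fix $v$ with $w:=\min(v,m-1-v)\ge\sqrt m$, and consider points with $x_s=v$. Take $n=m^{2v+1}M_{s+1}$. Write $k=lM_{s+1}+k'$ with $1\le k'\le M_{s+1}$, and put $j=\lceil k'/M_s\rceil$. As $k$ runs through $\{1,\dots,n\}$, the pair $(l,j)$ is uniformly distributed over $0\le l<m^{2v+1}$, $1\le j\le m$.

Let $\zeta=e^{2\pi i/m}$. All frequencies of $F_s$ are multiples of $M_s$, so
\begin{equation}\label{eq:SkF}
S_kF_s(x)=S'_l\kappa_v(x')+\psi'_l(x')\,\tau(l,j),
\end{equation}
where
\[
\tau(l,j)=\frac1m\sum_{u=0}^{m-1}\widehat\kappa_u(l)\sum_{a=0}^{j-1}\zeta^{a(v-u)}.
\]
For $u\ne v$ put $c_u=m^{-1}(1-\zeta^{v-u})^{-1}$, so that $|c_u|\le1/(4\|v-u\|)$. Then
\[
\tau(l,j)=\frac jm\widehat\kappa_v(l)+\sum_{u\ne v}c_u\widehat\kappa_u(l)-\sum_{u\ne v}c_u\widehat\kappa_u(l)\zeta^{j(v-u)} .
\]
The first term is bounded by $1$. By orthogonality in $j$, the last term has mean square at most $\sum_u|c_u|^2\le C$.

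For the middle term, \eqref{eq:kappa} shows that $\widehat\kappa_u(l)-\one_{\{u>v\}}$ has mean square at most $C/m$ over $l<m^{2v+1}$. Here we use the first estimate when $u>v$ and the second when $u<v$. Since $\sum_u|c_u|\le C\log m$, we conclude that $\tau-\gamma$ has mean square at most $C$, where $\gamma=\sum_{u>v}c_u$.

The identity $\operatorname{Im}(1-e^{2\pi i\theta})^{-1}=\frac12\cot\pi\theta$ and the antisymmetry of $\cot(\pi h/m)$ under $h\mapsto m-h$ give, for large $m$,
\[
|\operatorname{Im}\gamma|=\frac1{2m}\sum_{h=1}^{w}\cot\frac{\pi h}m\ge\frac1{4\pi}\sum_{1\le h\le\sqrt m}\frac1h\ge\frac{\log m}{8\pi}\ge\frac{3\log m}{80}.
\]
By \eqref{eq:SkF}, we therefore have $|S_kF_s(x)|\ge\frac1{80}\log m$ unless
\[
|\tau(l,j)-\gamma|>\tfrac1{80}\log m\qquad\text{or}\qquad|S'_l\kappa_v(x')|>\tfrac1{80}\log m .
\]
The first alternative holds for a proportion at most $C(\log m)^{-2}$ of the indices $k$. For each $l$, by \eqref{eq:young}, the second holds on a set of $x'$ of measure at most $C/\log m$. By Fubini's theorem and Markov's inequality, outside a set of $x'$ of measure $C(\log m)^{-1/2}$ it holds for a proportion at most $(\log m)^{-1/2}$ of the indices $l$.

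Let $\Gamma_s$ consist of these exceptional points, for all admissible $v$, together with the points where $\min(x_s,m-1-x_s)<\sqrt m$. Then (ii) and (iii) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
The function $\omega(t)=\sup_{1\le u\le t}\varphi(u)/u$ is nondecreasing and is $o(\log\log t)$. Hence $\omega(m^{2m})=o(\log m)$.

We choose indices $s_1<s_2<\cdots$ inductively. Write $q_\nu=m_{s_\nu}$ and $\Lambda_\nu=q_\nu^{2q_\nu}$, with $\Lambda_0=1$. Since $G$ is unbounded, we can arrange that Lemma~\ref{lem:block} applies to each $s_\nu$ and that
\begin{equation}\label{eq:choice}
\log q_\nu\ge4^\nu,\qquad\omega(\Lambda_\nu)\le4^{-\nu}\log q_\nu,\qquad q_\nu\ge\Lambda_{\nu-1}\log q_\nu .
\end{equation}
We can also arrange that $F_{s_\nu}$ is $\mathcal F_{s_{\nu+1}}$-measurable and that $M_{s_{\nu+1}}\ge\Lambda_\nu M_{s_\nu+1}$. Put
\[
a_\nu=\frac{2^\nu}{\log q_\nu}\le2^{-\nu},\qquad f=\sum_{\nu\ge1}a_\nu F_{s_\nu}\in L^1(G).
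\]

By Lemma~\ref{lem:block}(i) and the Borel--Cantelli lemma, at almost every point only finitely many terms are nonzero. Where the last nonzero term has index $\nu$, we have $f\le\Lambda_\nu$ and $f\le\Lambda_{\nu-1}+a_\nu F_{s_\nu}$. Thus \eqref{eq:choice} gives
\begin{align*}
\int_G\varphi(f)\,\mathrm d\mu&\le\varphi(1)+\sum_\nu\omega(\Lambda_\nu)\Bigl(\frac{2\Lambda_{\nu-1}}{q_\nu}+a_\nu\Bigr)\\
&\le\varphi(1)+\sum_\nu\bigl(2\cdot4^{-\nu}+2^{-\nu}\bigr)<\infty .
\end{align*}

Since $\mu(\Gamma_{s_\nu})\le C2^{-\nu}$, almost every $x$ satisfies $f(x)<\infty$ and lies outside $\Gamma_{s_\nu}$ for all large $\nu$. For such $x$ and $\nu$, take $n$ from Lemma~\ref{lem:block}(iii). Then $n\le M_{s_{\nu+1}}$.

For $M_{s_\nu}\le k\le n$ we have $S_kF_{s_i}=F_{s_i}$ if $i<\nu$, and $S_kF_{s_i}=1$ if $i>\nu$. The indices $k<M_{s_\nu}$ form a proportion at most $1/q_\nu$ of $\{1,\dots,n\}$. Consequently,
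\[
|S_kf(x)|\ge a_\nu|S_kF_{s_\nu}(x)|-f(x)-1\ge\frac{2^\nu}{80}-f(x)-1
\]
for all $k\le n$ except a proportion at most $C2^{-\nu}$. Letting $\nu\to\infty$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bur88} D.~L. Burkholder, Sharp inequalities for martingales and stochastic integrals, \emph{Ast\'erisque} \textbf{157--158} (1988), 75--94.

\bibitem{DL12} Y.~Do and M.~Lacey, On the convergence of lacunary Walsh--Fourier series, \emph{Bull. Lond. Math. Soc.} \textbf{44} (2012), 241--254.

\bibitem{Gat99} G.~G\'at, Pointwise convergence of the Fej\'er means of functions on unbounded Vilenkin groups, \emph{J. Approx. Theory} \textbf{101} (1999), 1--36.

\bibitem{Gat03} G.~G\'at, Ces\`aro means of integrable functions with respect to unbounded Vilenkin systems, \emph{J. Approx. Theory} \textbf{124} (2003), 25--43.

\bibitem{Gat04} G.~G\'at, Convergence of Ces\`aro means of functions with respect to unbounded Vilenkin systems, \emph{Acta Math. Acad. Paedagog. Nyh\'azi.} \textbf{20} (2004), 141--152.

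\bibitem{GG20} G.~G\'at and U.~Goginava, Pointwise strong summability of Vilenkin--Fourier series, \emph{Math. Notes} \textbf{108} (2020), 499--510.

\bibitem{HL13} G.~H. Hardy and J.~E. Littlewood, Sur la s\'erie de Fourier d'une fonction \`a carr\'e sommable, \emph{C. R. Acad. Sci. Paris} \textbf{156} (1913), 1307--1309.

\bibitem{KP70} S.~Kwapie\'n and A.~Pe{\l}czy\'nski, The main triangle projection in matrix spaces and its applications, \emph{Studia Math.} \textbf{34} (1970), 43--68.

\bibitem{Mar39} J.~Marcinkiewicz, Sur la sommabilit\'e forte de s\'eries de Fourier, \emph{J. London Math. Soc.} \textbf{14} (1939), 162--168.

\bibitem{NOT10} F.~Nazarov, R.~Oberlin and C.~Thiele, A Calder\'on--Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain, \emph{Math. Res. Lett.} \textbf{17} (2010), 529--545.

\bibitem{Pri57} J.~J. Price, Certain groups of orthonormal step functions, \emph{Canad. J. Math.} \textbf{9} (1957), 413--425.

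\bibitem{Rod90} V.~A. Rodin, The space BMO and strong means of Fourier series, \emph{Anal. Math.} \textbf{16} (1990), 291--302.

\bibitem{Rod91} V.~A. Rodin, The space BMO and strong means of Fourier--Walsh series, \emph{Mat. Sb.} \textbf{182} (1991), 1463--1478.

\bibitem{Sch98} F.~Schipp, On the strong summability of Walsh series, \emph{Publ. Math. Debrecen} \textbf{52} (1998), 611--633.

\bibitem{STW04} A.~Seeger, T.~Tao and J.~Wright, Singular maximal functions and Radon transforms near $L^1$, \emph{Amer. J. Math.} \textbf{126} (2004), 607--647.

\bibitem{STW81} E.~M. Stein, M.~H. Taibleson and G.~Weiss, Weak type estimates for maximal operators on certain $H^p$ classes, \emph{Rend. Circ. Mat. Palermo} (2), Suppl.~1 (1981), 81--97.

\bibitem{TW26} M.-W. Tang and Z.-Y. Wu, Almost everywhere convergence of mock Fourier series for the middle-fourth Cantor measure, arXiv:2607.27796 (2026).

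\bibitem{You76} W.-S. Young, Mean convergence of generalized Walsh--Fourier series, \emph{Trans. Amer. Math. Soc.} \textbf{218} (1976), 311--320.

\bibitem{You96} W.-S. Young, Almost everywhere convergence of lacunary partial sums of Vilenkin--Fourier series, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 3789--3795.

\bibitem{Zyg42} A.~Zygmund, On the convergence and summability of power series on the circle of convergence (II), \emph{Proc. London Math. Soc.} (2) \textbf{47} (1942), 326--350.

\end{thebibliography}

\end{document}
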